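\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[A sharp uniqueness threshold]{A sharp uniqueness threshold for bounded weak solutions to triangular degenerate cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Triangular systems of taxis type are studied in which the diffusivity of the first species degenerates like $u^\alpha$, the cross-diffusion coefficient vanishes to order $u^\gamma$, and the reactions are locally Lipschitz continuous. Bounded weak solutions are shown to be unique, and to depend H\"older continuously on the data, if $\gamma\ge\max\{\alpha/2,(\alpha+1)/3\}$. For doubly degenerate nutrient taxis models, this replaces the known condition $\gamma\ge\alpha/2+1$. For every $\gamma<\alpha/2$, a system with two solutions is constructed. Thus, for $\gamma\ge1$, uniqueness holds throughout the class if and only if $\gamma\ge\alpha/2$. The proofs rest on an $L^1$ estimate with logarithmic loss, a weighted entropy inequality, and a cascade of oscillations.
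\end{abstract}

\maketitle

\section{Introduction}

Uniqueness results for taxis systems with degenerate diffusion usually require that the taxis term vanishes fast enough where the diffusion degenerates. For Keller--Segel systems with porous-medium diffusion, uniqueness of H\"older continuous solutions was obtained by duality \cite{KaSu16,MiSu14} and by $L^1$ estimates \cite{KiLe15}. Chen, Du, and J\"ungel \cite{CDJ25} treated a general triangular class by the $H^{-1}$ method; a related condition appears in \cite{Shi26} for volume-filling models. Nonuniqueness is known for a different type of cross-diffusion system, with segregated data \cite{CJSY26}. This paper determines how fast a Lipschitz continuous taxis coefficient has to vanish.

We study the equations
\begin{align}
  \pa_t u &= \diver\big(p(v)u^\alpha\na u + A(u,v)\na v\big) + R_1(u,v), \label{1.u}\\
  \pa_t v &= \Delta v + R_2(u,v)\quad\mbox{in }\Omega_T:=\Omega\times(0,T), \label{1.v}
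\end{align}
with the initial and boundary conditions
\begin{equation}\label{1.bc}
  (u,v)(0)=(u^0,v^0),\qquad
  \big(p(v)u^\alpha\na u + A(u,v)\na v\big)\cdot\nu=\na v\cdot\nu=0\quad\mbox{on }\pa\Omega.
\end{equation}
The main example is the nutrient-taxis model
\begin{equation}\label{1.taxis}
  \pa_t u = \diver(u^\alpha v\na u-\chi u^\beta v\na v)+f(u,v),\quad \pa_t v=\Delta v-uv,
\end{equation}
introduced in \cite{LMP13} for $(\alpha,\beta)=(1,2)$. For these exponents, uniqueness was shown in one dimension in \cite{ChDu25}, and in any dimension for $u^0\in L^\infty(\Omega)$ by Winkler \cite{Win26}. The theorem of \cite{CDJ25} covers $\beta\ge\alpha/2+1$. It assumes that the cross-diffusion coefficient, and the reactions up to a term linear in $u$, are Lipschitz continuous functions of $(u^{\alpha/2+1},v)$.

We measure the decay of $A$ at $u=0$ as follows. For $\gamma>0$, we say that $A$ is {\em of order $\gamma$} if $A\in C^2((0,\infty)^2)$, $A(0,\cdot)=0$, and for every $M>1$,
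\[
  |u^j\pa_u^j\pa_v^kA(u,v)|\le C(M)u^\gamma\quad\mbox{for }j+k\le2,\ 0<u\le M,\ 1/M\le v\le M.
\]
Such a function is locally Lipschitz continuous in $(u^\gamma,v)$ for $v>0$, and it is of every smaller order as well. An example is $u^\gamma b(u,v)$ with $b\in C^2([0,\infty)\times(0,\infty))$. Our hypotheses are:
\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^d$ ($d\ge1$) is bounded, connected, and smooth.
\item[(A2)] Initial data: $0\le u^0\in L^\infty(\Omega)$, $v^0\in W^{1,\infty}(\Omega)$, and $v^0>0$ in $\overline\Omega$.
\item[(A3)] Diffusion: $\alpha>0$, and $p\in C^3((0,\infty))$ is positive.
\item[(A4)] Cross-diffusion: $A$ is of order $\gamma>0$.
\item[(A5)] Reactions: $R_1$, $R_2$ are locally Lipschitz continuous on $[0,\infty)\times(0,\infty)$, and $R_1(0,\cdot)\ge0$.
\end{itemize}
We set $\Phi(s)=s^{\alpha+1}/(\alpha+1)$. The following notion involves no derivative of $u$, so it includes the solutions considered in \cite{CDJ25,Win26}.

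\begin{definition}[Bounded weak solution]\label{def.weak}
A pair $(u,v)$ is a {\em bounded weak solution} to \eqref{1.u}--\eqref{1.bc} on $(0,T)$, with bound $M$, if $0\le u\le M$, $1/M\le v\le M$, $|\na v|\le M$ a.e.\ in $\Omega_T$, and
\begin{align*}
  -\int_{\Omega_T}u\pa_t\phi-\int_\Omega u^0\phi(0)
  &=\int_{\Omega_T}\big(\Phi(u)\diver(p(v)\na\phi)-A(u,v)\na v\cdot\na\phi+R_1(u,v)\phi\big),\\
  -\int_{\Omega_T}v\pa_t\phi-\int_\Omega v^0\phi(0)
  &=\int_{\Omega_T}\big(v\Delta\phi+R_2(u,v)\phi\big)
\end{align*}
for all $\phi\in C_0^\infty(\overline\Omega\times[0,T))$ with $\na\phi\cdot\nu=0$ on $\pa\Omega$.
\end{definition}

\begin{theorem}[Continuous dependence and uniqueness]\label{thm.cont}
Assume {\rm (A1)--(A5)} with
\[
  \gamma\ge\gamma_*(\alpha):=\max\Big\{\frac\alpha2,\frac{\alpha+1}{3}\Big\}.
\]
Given $T$ and $M$, there exist $C>0$ and $\vartheta\in(0,1)$ such that any two bounded weak solutions $(u_i,v_i)$ on $(0,T)$ with bound $M$ and data $(u_i^0,v_i^0)$ satisfy, for $0<t<T$,
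\[
  \|(u_1-u_2)(t)\|_{L^1(\Omega)}+\|(v_1-v_2)(t)\|_{L^\infty(\Omega)}
  \le C\big(\|u_1^0-u_2^0\|_{L^1(\Omega)}+\|v_1^0-v_2^0\|_{L^\infty(\Omega)}\big)^\vartheta.
\]
In particular, there is at most one bounded weak solution for given data.
\end{theorem}

\begin{theorem}[Nonuniqueness]\label{thm.non}
Let $0<\gamma<\alpha/2$, $\Omega=(0,1)$, $p\equiv1$, $R_1\equiv0$, and $v^0\equiv1$. There exist $A$ of order $\gamma$, a Lipschitz continuous $R_2$, and $u^0\ge0$ such that, for every $T>0$, problem \eqref{1.u}--\eqref{1.bc} has two different bounded weak solutions on $(0,T)$. Moreover, $u^0\in C^{0,\theta}([0,1])$ for all $\theta\in(0,1]$ with $\theta<1/\gamma$.
\end{theorem}

Since $\gamma_*\le1$ for $\alpha\le2$ and $\gamma_*=\alpha/2$ for $\alpha\ge2$, the two theorems give a complete answer whenever $\gamma\ge1$ or $\alpha\ge2$: {\em uniqueness holds for all problems satisfying {\rm (A1)--(A5)} if and only if $\gamma\ge\alpha/2$.} In particular, order one is sufficient exactly for $\alpha\le2$.

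We prove Theorem \ref{thm.cont} in $L^1(\Omega)$. Let $z=v_1-v_2$, let $\sigma$ bound the distance of the data, and let $L=\log(1/\sigma)$. There are four steps.
\begin{enumerate}[1.]
\item The variable $\rho=p(v)^{1/\alpha}u$ solves an equation whose principal part $\Delta\Phi(\rho)$ is independent of $v$. After a truncation near $\rho=0$, Kato's inequality bounds the $L^1$ distance essentially by the integrals of $|\Delta z|$, $|\pa_tz|$, and $|\na\rho_2^\gamma||\na z|$.
\item The heat equation controls the integrals of $|\Delta z|$, $|\pa_t z|$, and $|\na z|^2/(|z|+\sigma)$ with the loss of one factor $L$.
\item A weighted entropy inequality controls the integral of $(|z|+\sigma)|\na\rho_2^\gamma|^2$. For $\gamma=\alpha/2$, the entropy is logarithmic, and the obvious weight would cost a second factor $L$. We avoid this by constructing a majorant of $|z|$ whose time derivative is integrable without loss.
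\item The Cauchy--Schwarz inequality leads to a Gronwall inequality with rate $CL$. As in Yudovich's argument \cite{Yud63}, this is enough.
\end{enumerate}

The idea behind Theorem \ref{thm.non} is that oscillations of $u$ with amplitude $\eps$ and wavelength slightly less than $\eps^\gamma$ survive the diffusion if $\gamma<\alpha/2$. A gradient $\pa_xv$ much smaller than $\eps$ erases them, by the mechanism responsible for the decay of periodic solutions to conservation laws \cite{Lax57}. The reaction $R_2$ detects this change and creates a gradient of size about $\eps$. Infinitely many such amplifiers, acting one after another, make a nonzero gradient emerge from $v^0\equiv1$.

\begin{corollary}\label{coro}
Assume {\rm (A1)--(A2)}. Let $\alpha>0$, $\beta\ge\gamma_*(\alpha)$, $\chi\in\R$, and let $f$ be locally Lipschitz continuous with $f(0,\cdot)\ge0$. Then \eqref{1.taxis}, \eqref{1.bc} has at most one bounded weak solution.
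\end{corollary}

This is Theorem \ref{thm.cont} with $p(v)=v$ and $A=-\chi u^\beta v$. Table \ref{table} compares it with earlier results. For $\alpha=1$, the admissible range grows from $\beta\ge3/2$ to $\beta\ge2/3$. It now contains the exponents $1<\beta<2$ ($d=2$) and $1\le\beta<5/2-d/4$ ($d=3,4,5$), for which global bounded solutions are constructed in \cite{Win24} and \cite{Le26}, respectively.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|}
\hline
exponents & $f(u,v)$ & $u^0$ & assumed in $L^2(\Omega_T)$ & reference\\ \hline
$\beta\ge\alpha/2+1$ & as described above & $W^{1,\infty}$ & $\na u$ & \cite{CDJ25}\\
$\alpha=1$, $\beta=2$ & $\ell uv$ & $L^\infty$ & $\na u^2$ & \cite{Win26}\\
$\beta\ge\gamma_*(\alpha)$ & Lipschitz, $f(0,\cdot)\ge0$ & $L^\infty$ & -- & Corollary \ref{coro}\\
\hline
\end{tabular}
\medskip
\caption{Uniqueness results for \eqref{1.taxis} in arbitrary dimension.}
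\label{table}
\end{table}

\begin{remark}[Limits of the results]\rm
The non-Lipschitz range $\alpha/2\le\gamma<(\alpha+1)/3$, which is nonempty only for $\alpha<2$, is left open. The coefficients in Theorem \ref{thm.non} are specially designed, so the theorem does not decide the particular model \eqref{1.taxis} for $\beta<\alpha/2$; and for $\gamma\ge1$, its initial datum is not Lipschitz continuous. Finally, Theorem \ref{thm.cont} does not contain every case of \cite{CDJ25}. That paper admits $\alpha=0$, a diffusivity depending on $(u,v)$ in \eqref{1.v}, and less regular $p$ and $A$. It needs no conditions on $A(0,\cdot)$ and $R_1(0,\cdot)$, and it gives Lipschitz dependence in a weaker norm.
\qed\end{remark}

Section \ref{sec.aux} collects estimates for a single solution. Theorems \ref{thm.cont} and \ref{thm.non} are proved in Sections \ref{sec.proof} and \ref{sec.non}.

\section{Auxiliary results}\label{sec.aux}

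In this section and the next, we may assume that $\gamma=\gamma_*(\alpha)$, so that $1/3<\gamma<\alpha+1$. The constants $c,C>0$ depend only on $\Omega$, $T$, $M$, and the coefficients. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\iint$ for the integral over $\Omega_t=\Omega\times(0,t)$. All equations carry no-flux boundary conditions.

Let $S(t)$ be the Neumann heat semigroup and $G(t,x,y)$ its kernel. For $0<t\le1$,
\[
  G\ge ct^{-d/2}e^{-C|x-y|^2/t},\qquad G+t|\pa_tG|\le Ct^{-d/2}e^{-c|x-y|^2/t}
\]
(see \cite{ChKa13,CKO15} and \cite[Chap.~6]{Ouh05}), and hence $c\le G\le C$ for $t\ge1$. Using also $\int_\Omega\pa_tGdy=0$, we find a number $\kappa_0\ge1$ such that, on bounded time intervals,
\begin{align}
  &\|\Delta S(t)f\|_1\le Ct^{-1}\|f\|_1,\qquad \|\Delta S(t)f\|_\infty\le Ct^{-1/2}\|\na f\|_\infty,\label{2.S1}\\
  &S(t)f\le C(\kappa)S(\kappa t)f\quad\mbox{for }f\ge0,\ \kappa\ge\kappa_0.\label{2.S2}
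\end{align}
Furthermore, $\|\na S(t)f\|_q\le Ct^{-1/2}\|f\|_q$ for $q=1,\infty$ \cite[Lemma 1.3]{Win10}. By duality, $\|S(t)\diver F\|_1\le Ct^{-1/2}\|F\|_1$.

Let $(u,v)$ be a bounded weak solution. Since $v^0\in H^1(\Omega)$ and $R_2(u,v)$ is bounded, $v$ is bounded in $H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))$ and satisfies $\na v\cdot\nu=0$.

\begin{lemma}\label{lem.heat}
If $\kappa\ge1$ and $\pa_ty-\kappa\Delta y=f$, then
\[
  \iint\big(|\na y|+(1+|\Delta v|+|\pa_tv|)|y|\big)\le C(\kappa)\Big(\|y(0)\|_1+\iint|f|\Big).
\]
\end{lemma}

\begin{proof}
By Duhamel's formula and the bounds above, the right-hand side controls $\na y$ in $L^1(\Omega_t)$, and $y$ in $L^\infty(0,t;L^1(\Omega))$ and in $L^{(d+2)/(d+1)}(\Omega_t)$. By \eqref{2.S1} and maximal regularity \cite{LSU68}, we have $|\Delta v|+|\pa_tv|\le Ct^{-1/2}+g_0$ with $\|g_0\|_{L^{d+2}(\Omega_T)}\le C$. H\"older's inequality gives the claim.
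\end{proof}

We introduce $\omega=\omega(v)=p(v)^{-1/\alpha}$, $\rho=u/\omega$, and
\[
  B(s,v)=A(\omega(v)s,v)+(\alpha+1)\omega'(v)\Phi(s),\qquad R(s,v)=R_1(\omega(v)s,v).
\]
Then $B$ is of order $\gamma$, and $R$ satisfies (A5).

\begin{lemma}\label{lem.reg}
We have $\rho\in C([0,T];L^2(\Omega))$, $\pa_t\rho\in L^2(0,T;H^1(\Omega)')$, $\|\na\Phi(\rho)\|_{L^2(\Omega_T)}\le C$, and
\begin{equation}\label{2.rho}
  \pa_t(\omega\rho)=\diver\big(\omega\na\Phi(\rho)+B(\rho,v)\na v\big)+R(\rho,v).
\end{equation}
\end{lemma}

\begin{proof}
Since $p\omega^\alpha=1$, the first identity in Definition \ref{def.weak} is the very weak form of \eqref{2.rho}. By density, we may replace the test function $\phi$ by $\phi/\omega$. This shows that
\begin{equation}\label{2.mon}
  \pa_t\rho+(1-\Delta)\Phi(\rho)=F
\end{equation}
in the very weak sense, with $F$ bounded in $L^2(0,T;H^1(\Omega)')$. Indeed, $F$ consists of the divergence of a bounded field, bounded terms, and bounded multiples of $\Delta v$ and $\pa_tv$.

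Extend $\Phi$ with slope one outside $[0,\|\rho\|_{L^\infty(\Omega_T)}]$, and let $\Psi'=\Phi$. The operator $(1-\Delta)\Phi$ is the subdifferential in $H^1(\Omega)'$ of $J(\rho)=\int_\Omega\Psi(\rho)$. By \cite[Theorem 3.6]{Bre73}, equation \eqref{2.mon}, with the same $F$ and the same initial value, has a solution $\tilde\rho$ that is bounded in $H^1(0,T;H^1(\Omega)')$ and for which $J(\tilde\rho)$ is continuous in time. Thus $\Phi(\tilde\rho)$ is bounded in $L^2(0,T;H^1(\Omega))$. We have $\pa_t(1-\Delta)^{-1}(\rho-\tilde\rho)=\Phi(\tilde\rho)-\Phi(\rho)$. Multiplying by $\rho-\tilde\rho$ and using monotonicity gives $\rho=\tilde\rho$. Weak continuity, the continuity of $J(\rho)$, and the strict convexity of $\Psi$ imply continuity in $L^2(\Omega)$.
\end{proof}

In particular, $\max\{\rho,\eps\}\in L^2(0,T;H^1(\Omega))$ for $\eps>0$, which defines $\na\rho$ on $\{\rho>0\}$.

\begin{lemma}\label{lem.ren}
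Let $\Theta\in C^1([0,\infty))$ be convex, with $\Theta''$ bounded, piecewise continuous, and zero near the origin. Set
\[
  \Phi_\Theta(s)=\int_0^s\Theta'\Phi',\qquad K_\Theta(s,v)=\int_0^s\Theta''B(\cdot,v),\qquad B_\Theta=\Theta'B-K_\Theta.
\]
Then, for test functions in $H^1(\Omega_T)\cap L^\infty(0,T;W^{1,\infty}(\Omega))$,
\begin{align}\label{2.ren}
  \pa_t(\omega\Theta(\rho))+\omega\Theta''(\rho)\rho^\alpha|\na\rho|^2
  &=\diver\big(\omega\na\Phi_\Theta(\rho)+B_\Theta\na v\big)+\Theta'(\rho)R\\
  &\phantom{xx}+(\Theta(\rho)-\rho\Theta'(\rho))\pa_t\omega+K_\Theta\Delta v+\pa_vK_\Theta|\na v|^2.\nonumber
\end{align}
\end{lemma}

\begin{proof}
Test \eqref{2.rho} with $\Theta'(\rho)\phi\in L^2(0,T;H^1(\Omega))$. The time derivative is treated by the chain rule $\Theta'(\rho)\pa_t\rho=\pa_t\Theta(\rho)$, which follows from convexity applied to forward and backward difference quotients; see \cite[Lemma 1.5]{AlLu83} and \cite[Lemma 4]{Car99}. It remains to insert
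\[
  -\Theta''(\rho)B\na\rho\cdot\na v=-\diver(K_\Theta\na v)+K_\Theta\Delta v+\pa_vK_\Theta|\na v|^2.
\]
No boundary term occurs since $\na v\cdot\nu=0$.
\end{proof}

\section{Proof of Theorem \ref{thm.cont}}\label{sec.proof}

Let $(u_i,v_i)$ be as in the theorem, with the associated functions $\omega_i$ and $\rho_i$. Put $z=v_1-v_2$ and $g=1+\sum_{i=1}^2(|\Delta v_i|+|\pa_tv_i|)$. Suppose that
\begin{equation}\label{3.sigma}
  \|u_1^0-u_2^0\|_1+\|z(0)\|_\infty\le\sigma,\qquad 0<\sigma\le1/e,
\end{equation}
and set $L=\log(1/\sigma)$ and $\eps=\sigma^{1/\min\{1,\gamma\}}$. Then $\sigma^3\le\eps\le\sigma$ and $\eps^\gamma\le\sigma$. The constants $C$ are independent of $\sigma$. Define the truncation $\tau$ by $\tau(0)=\tau'(0)=0$ and $\tau''=\eps^{-1}1_{(\eps,2\eps)}$, and let
\[
  r_i=\tau(\rho_i),\qquad w=r_1-r_2,\qquad W=\omega_1|w|,\qquad \Gamma=1_{\{\rho_2>\eps\}}\rho_2^{\gamma-1}|\na\rho_2|.
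\]
Since $|\tau(s)-s|\le2\eps$, we have
\begin{equation}\label{3.uW}
  |u_1-u_2|\le C(W+|z|+\sigma),\qquad\|W(0)\|_1\le C\sigma.
\end{equation}

\begin{lemma}\label{lem.trunc}
There are functions $e_i$ with $\|e_i\|_{L^1(\Omega_T)}\le C\sigma$ such that
\begin{equation}\label{3.r}
  \pa_t(\omega_ir_i)=\diver\big(\omega_i\na\Phi_\tau(\rho_i)+B_\tau(\rho_i,v_i)\na v_i\big)+R(\rho_i,v_i)+e_i.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index. Because $|K_\tau|+|\pa_vK_\tau|\le C\eps^\gamma$ and $|\tau-\rho\tau'|\le2\eps$, the last three terms in \eqref{2.ren} with $\Theta=\tau$ have $L^1(\Omega_T)$ norm at most $C\sigma$. Integrating \eqref{2.ren} with $\Theta(s)=\tau(s)-s$ over $\Omega_T$ therefore gives
\[
  \int_{\Omega_T}\big(\omega\tau''(\rho)\rho^\alpha|\na\rho|^2+(1-\tau'(\rho))R\big)\le C\sigma.
\]
By (A5), $R\ge-C\eps$ wherever $\tau'(\rho)\ne1$. Hence the same bound holds with $|R|$ in place of $R$, and the claim follows from \eqref{2.ren} with $\Theta=\tau$.
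\end{proof}

Next, we compare $r_1$ and $r_2$.

\begin{lemma}\label{lem.kato}
There exist functions $Y$, $N\ge0$ and a bounded vector field $F$ such that
\begin{equation}\label{3.kato}
  \int_\Omega W(t)\phi\le\int_\Omega W(0)\phi+\iint(Y\Delta\phi-F\cdot\na\phi+N\phi)
\end{equation}
for all $t$ and all $0\le\phi\in C^2(\overline\Omega)$ with $\na\phi\cdot\nu=0$. Moreover, $Y\le CW$, $|F|\le CW$ if $\gamma\ge1$, and
\begin{equation}\label{3.N}
  N\le C\big(W+\sigma+|e_1|+|e_2|+|\Delta z|+|\pa_tz|+|\na z|+g|z|+\Gamma(|\na z|+|z|)\big).
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1: Change of coefficients.} Equation \eqref{3.r} for $i=2$ can be written as $\pa_tr_2=\Delta\Phi_\tau(\rho_2)+\mathcal N(v_2)+e_2/\omega_2$, where
\[
  \mathcal N(v)=\frac{1}{\omega(v)}\Big(\na\omega(v)\cdot\na\Phi_\tau(\rho_2)+\diver(B_\tau(\rho_2,v)\na v)+R(\rho_2,v)-r_2\pa_t\omega(v)\Big).
\]
Thus $r_2$ also solves \eqref{3.r} with the coefficients $\omega_1$, $v_1$ and with the error term $E+\omega_1e_2/\omega_2$, where $E=\omega_1(\mathcal N(v_2)-\mathcal N(v_1))$. We have
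\[
  \diver(B_\tau(\rho_2,v)\na v)=\tau'(\rho_2)\pa_sB(\rho_2,v)\na\rho_2\cdot\na v+\pa_vB_\tau|\na v|^2+B_\tau\Delta v.
\]
The functions $B_\tau$, $\pa_vB_\tau$, $\pa_v^2B_\tau$ are bounded uniformly in $\eps$, and $|\pa_sB|+|\pa_s\pa_vB|+\Phi'\le Cs^{\gamma-1}$. Consequently,
\[
  |E|\le C\big(|\Delta z|+|\pa_tz|+|\na z|+g|z|+\Gamma(|\na z|+|z|)\big).
\]

{\em Step 2: Kato's inequality.} Subtract the two equations and test with $\phi\sgn_\eta(w)$, where $\sgn_\eta(s)=\max\{-1,\min\{s/\eta,1\}\}$. The chain rule in time is justified by Steklov averaging, since $w$ is bounded, $w\in L^2(0,T;H^1(\Omega))$, and $\pa_tw\in L^2(0,T;H^1(\Omega)')+L^1(\Omega_T)$. As $\eta\to0$, the time derivative yields $\int_\Omega(W(t)-W(0))\phi$.

Let $\tau^{-1}:[0,\infty)\to[\eps,\infty)$ be the inverse of $\tau$. Then $\na\Phi_\tau(\rho_i)=a(r_i)\na r_i$, where $a=(\tau^{-1})^\alpha\ge\eps^\alpha$ is locally H\"older continuous with exponent $1/2$. Also, $\pa_sB_\tau=\tau'\pa_sB$ shows that $|B_\tau(\rho_1,v_1)-B_\tau(\rho_2,v_1)|\le C(\eps)|w|$, with a constant independent of $\eps$ if $\gamma\ge1$. By Young's inequality, the term on the right-hand side containing $\sgn_\eta'(w)$ is at most
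\begin{align*}
  \frac1\eta\iint_{\{0<|w|<\eta\}}&\phi\Big(-c\eps^\alpha|\na w|^2+C(\eps)|w|^{1/2}(1+|\na r_2|)|\na w|\Big)\\
  &\le C(\eps)\iint_{\{0<|w|<\eta\}}\phi(1+|\na r_2|^2),
\end{align*}
which tends to zero as $\eta\to0$. Passing to the limit in the other terms and integrating by parts, we obtain \eqref{3.kato} with
\begin{align*}
  Y&=\omega_1|\Phi_\tau(\rho_1)-\Phi_\tau(\rho_2)|,\\
  F&=\sgn(w)\big(B_\tau(\rho_1,v_1)-B_\tau(\rho_2,v_1)\big)\na v_1-Y\na\omega_1/\omega_1,\\
  N&=|R(\rho_1,v_1)-R(\rho_2,v_1)|+|e_1|+|E|+\omega_1|e_2|/\omega_2.
\end{align*}
These functions satisfy the stated bounds.
\end{proof}

We define
\[
  X(t)=\|W(0)\|_1+\iint N,\qquad D(t)=\sigma+\int_0^tXds,\qquad\zeta=\sqrt{z^2+\sigma^2}.
\]
The function $X$ is nondecreasing, and $\|W(t)\|_1\le X(t)$ by \eqref{3.kato} with $\phi=1$. Our aim is the inequality $X\le CLD$. We begin with the terms involving only $z$.

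\begin{lemma}\label{lem.z}
For $0<t<T$,
\begin{align}
  &|z(t)|\le C\sigma+C\int_0^tS(t-s)W(s)ds,\label{3.z1}\\
  &\iint(|\na z|+g\zeta)\le CD(t),\qquad
  \iint\Big(|\Delta z|+|\pa_tz|+\frac{|\na z|^2}{\zeta}\Big)\le CLD(t).\label{3.z2}
\end{align}
\end{lemma}

\begin{proof}
We have $\pa_tz-\Delta z=f:=R_2(u_1,v_1)-R_2(u_2,v_2)$, and $|f|\le C(W+|z|+\sigma)$ by \eqref{3.uW}. Iterating Duhamel's formula gives \eqref{3.z1}. Hence $\iint|f|\le CD$, and Lemma \ref{lem.heat} yields the first bound in \eqref{3.z2}. Following \cite{BoGa89}, we test with $\operatorname{arsinh}(z/\sigma)$, whose modulus is at most $CL$. This gives $\iint|\na z|^2/\zeta\le CLD$.

Since $\pa_tz=\Delta z+f$, it remains to bound $\Delta z$. Let $\theta=\sigma^{2\alpha+2}$ and write $z=S(t)z(0)+z_1+z_2$, where $z_1$, $z_2$ solve the heat equation with zero initial data and the sources $S(\theta)f$ and $f-S(\theta)f$, respectively. By \eqref{2.S1},
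\begin{align*}
  \iint|\Delta S(s)z(0)|&\le C\int_0^T\min\{s^{-1/2},\sigma/s\}ds\le CL\sigma,\\
  \iint|\Delta z_1|&\le C\int_0^T\frac{ds}{s+\theta}\iint|f|\le CLD.
\end{align*}
Let $\tilde f$ be obtained from $f$ by replacing $u_i$ with $\omega_i\max\{\rho_i,\sigma\}$. Then $|f-\tilde f|\le C\sigma$, and $\|\na\tilde f\|_{L^2(\Omega_T)}\le C\sigma^{-\alpha}$ by Lemma \ref{lem.reg}. Therefore,
\[
  \|\Delta z_2\|_{L^2(\Omega_T)}\le\|f-S(\theta)f\|_{L^2(\Omega_T)}
  \le C\sigma+\sqrt\theta\,\|\na\tilde f\|_{L^2(\Omega_T)}\le C\sigma.\qedhere
\]
\end{proof}

The value of $\gamma_*$ is dictated by the following entropy inequality.

\begin{lemma}\label{lem.ent}
Let $\Lambda=1$ if $\alpha<2$ and $\Lambda=L$ if $\alpha\ge2$. If $\phi\ge0$ is a test function as in Lemma \ref{lem.ren} with $\phi\in L^2(0,T;H^2(\Omega))$ and $\na\phi\cdot\nu=0$, then
\[
  \iint\phi\Gamma^2\le C\Lambda\Big(\|\phi(0)\|_1+\iint|\pa_t\phi|\Big)+C\iint|\Delta\phi|+CL\iint(|\na\phi|+g\phi).
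\]
\end{lemma}

\begin{proof}
Put $b=2\gamma-\alpha$. If $\alpha<2$, then $b=1-\gamma\in(0,1)$. If $\alpha\ge2$, then $b=0$ and $\gamma\ge1$. In both cases, $b+\gamma\ge1$. Fix $M'>1$, depending only on $M$, $p$, and $\alpha$, with $\rho_2<M'$. Define $H$ by $H''(s)=s^{b-2}1_{(\eps,M')}(s)$ and $H(M')=H'(M')=0$. On $(0,M']$,
\[
  0\le H\le\int_\eps^{M'}s^{b-1}ds\le C\Lambda,\qquad 0\le-H'(s)\le Cs^{b-1}.
\]
It follows that $s|H'|+|\Phi_H|+|H'B|\le C$ and
\[
  |K_H|+|\pa_vK_H|\le C\int_\eps^{M'}s^{b+\gamma-2}ds\le CL.
\]
Moreover, $R(s,v)\ge-Cs$ implies that $H'R\le C$. We test \eqref{2.ren}, for $\Theta=H$ and the second solution, with $\phi$. The dissipation term equals $\iint\omega_2\phi\Gamma^2$, and the diffusion term equals $\iint\Phi_H(\rho_2)\diver(\omega_2\na\phi)$. We drop the nonnegative contribution at time $t$ and apply the bounds above to all other terms.
\end{proof}

\begin{lemma}\label{lem.weight}
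For $0<t<T$, we have $\iint\zeta\Gamma^2\le CLD(t)$.
\end{lemma}

\begin{proof}
For $\alpha<2$, take $\phi=\zeta$ in Lemma \ref{lem.ent}. Since $|\pa_t\zeta|\le|\pa_tz|$, $|\na\zeta|\le|\na z|$, and $|\Delta\zeta|\le|\Delta z|+|\na z|^2/\zeta$, the claim follows from \eqref{3.z2}.

Let $\alpha\ge2$, so that $|F|\le CW$. We build another weight from the time integral of \eqref{3.kato}, a device related to the duality estimates of \cite{PiSc97}. Fix $\kappa\ge\kappa_0$, independent of $\sigma$, with $Y\le\kappa W/2$. For $\theta>0$, set
\[
  y(t)=S(\kappa t)W(0)+\int_0^tS(\kappa(t-s))(N+\diver F)ds,\qquad
  \psi(t)=S(\theta)\int_0^t\Big(y-\frac Y\kappa\Big)ds.
\]
The function $\psi$ is Lipschitz continuous in time with values in $C^2(\overline\Omega)$, satisfies the Neumann condition, and vanishes at $t=0$. Since $\|y(t)\|_1\le X(t)+C\int_0^t(t-s)^{-1/2}X(s)ds\le CX(t)$, we have
\[
  \iint|\pa_t\psi|\le CD.
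\]
Integrating the equation $\pa_ty-\kappa\Delta y=N+\diver F$ in time shows that
\[
  h:=\pa_t\psi-\kappa\Delta\psi=S(\theta)\Big(W(0)+\int_0^t(\Delta Y+\diver F+N)ds-\frac{Y(t)}\kappa\Big).
\]
By \eqref{3.kato} with $\phi=G(\theta,x,\cdot)$, we obtain $h\ge S(\theta)(W-Y/\kappa)\ge\frac12S(\theta)W\ge0$. Also, $\int_\Omega h(t)\le X(t)$, so $\iint|h|\le D$. The bound for $\pa_t\psi$ and Lemma \ref{lem.heat} now give
\[
  \iint(|\Delta\psi|+|\na\psi|+g\psi)\le CD.
\]
On the other hand, Duhamel's formula and \eqref{2.S2} yield
\[
  \psi(t)\ge\frac12S(\theta)\int_0^tS(\kappa(t-s))Wds\ge cS(\theta)\int_0^tS(t-s)Wds.
\]
Thus $S(\theta)\zeta\le C(\psi+\sigma)$ by \eqref{3.z1}. Lemma \ref{lem.ent} with $\phi=\psi+\sigma$ implies that $\iint\Gamma^2S(\theta)\zeta\le CLD$, uniformly in $\theta$. We conclude by letting $\theta\to0$.
\end{proof}

We can now finish the proof of Theorem \ref{thm.cont}. By Lemmas \ref{lem.z} and \ref{lem.weight},
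\[
  \iint\Gamma(|\na z|+|z|)\le C\Big(\iint\zeta\Gamma^2\Big)^{1/2}\Big(\iint\frac{|\na z|^2}{\zeta}+\iint\zeta\Big)^{1/2}\le CLD.
\]
Together with \eqref{3.N}, \eqref{3.z2}, and Lemma \ref{lem.trunc}, this gives $D'=X\le C_0LD$ with $C_0$ independent of $\sigma$. Since $D(0)=\sigma$, we infer that $D(t)\le\sigma^{1-C_0t}$. Hence $X(t)\le C\sigma^{1/2}$ for $t\le t_0:=1/(4C_0)$. By \eqref{3.uW}, \eqref{3.z1}, and the inequality $\|z\|_\infty\le C\|z\|_1^{1/(d+1)}$, which holds because $z$ is bounded in $W^{1,\infty}(\Omega)$,
\[
  \|(u_1-u_2)(t)\|_1+\|z(t)\|_\infty\le C\sigma^{1/(2d+2)}\quad\mbox{for }t\le t_0.
\]
Here $\sigma$ is any number satisfying \eqref{3.sigma}, and the estimate of the theorem is trivial if the distance of the data exceeds $1/e$. This proves the theorem on $[0,t_0]$. By Lemma \ref{lem.reg}, the solutions can be restarted at $t_0$ with the same bound $M$. Finitely many repetitions cover $(0,T)$.\qed

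\section{Proof of Theorem \ref{thm.non}}\label{sec.non}

In this section, $c$ and $C$ depend only on $\alpha$, $\gamma$, and the fixed profile functions below. All indices satisfy $n\ge n_0$, where $n_0$ is sufficiently large. We set
\begin{align*}
  &x_n=10^{-n},\quad t_n=x_n^2,\quad I_n=[x_n,2x_n],\quad J_n=[t_n/2,3t_n],\\
  &\eps_n=e^{-n^3},\quad\delta_n=e^{-n^2},\quad a_n=\frac{n\eps_n}{\eps_{n+1}k_nt_n},
\end{align*}
where $k_n$ is the least odd integer not smaller than $\eps_n^{-\gamma}e^{5n^2}$. Note that $\delta_n^4\le\eps_{n+1}/\eps_n\le\delta_n^3$ and $a_n\le\eps_n^\gamma t_n^2$. Choose smooth functions with values in $[0,\infty)$ as follows:
\begin{itemize}
\item $h\in C_0^\infty((1/2,4))$ with $h(s)=(s-2)^2$ on $[1,3]$;
\item $q\in C_0^\infty((3/2,5/2))$ with $q\le1$ and $q(2)=1$;
\item $\eta\in C_0^\infty((1,3))$ with $\eta\le1$ and $\eta=1$ on $[3/2,5/2]$.
\end{itemize}
The coefficients are
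\[
  A(u,v)=\sum_na_nh\Big(\frac u{\eps_n}\Big)\eta\Big(\frac{v-1}{t_n}\Big),\qquad
  R_2(u,v)=1+\sum_n\eps_nq\Big(\frac u{\eps_n}\Big)\eta\Big(\frac{v-1}{10t_n}\Big).
\]
In each sum, the terms have disjoint supports. Thus $A$ is of order $\gamma$, and $R_2$ is Lipschitz continuous with $1\le R_2\le1+\eps_{n_0}$.

Let $\xi\in C^\infty(\R)$ be odd and nondecreasing with $\xi=1$ on $[1,\infty)$. Let $U_n$ be the even $2$-periodic function with $U_n(y)=2+\xi((y-1/2)/\delta_n)$ on $[0,1]$. We define
\[
  u^0(x)=\begin{cases}\eps_n&\mbox{on }[0.7x_n,x_n],\\ \eps_nU_n(k_n(x-x_n)/x_n)&\mbox{on }I_n,\\ 3\eps_n&\mbox{on }[2x_n,5x_n].\end{cases}
\]
For $n>n_0$, we join the values $3\eps_n$ and $\eps_{n-1}$ on $[5x_n,7x_n]$ by a rescaled copy of $\xi$. We put $u^0=3\eps_{n_0}$ on $[5x_{n_0},1]$ and $u^0(0)=0$. The $C^{0,\theta}$ seminorm of $u^0$ is at most $C\eps_n(k_n/(x_n\delta_n))^\theta$ on $I_n$ and at most $C\eps_{n-1}/x_n$ on $[5x_n,7x_n]$. These bounds are summable if $\gamma\theta<1$, which proves the asserted regularity.

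For $N>n_0$ and $j\in\{0,1\}$, we solve the problem with the smooth data
\[
  u(0)=\max\{u^0,\eps_N\},\qquad v(0)=1+j\eps_{N+1}(1+\cos\pi x),
\]
keeping only the terms with $n\le N$ in $A$ and $R_2$. The maximum principle gives
\begin{equation}\label{4.max}
  \eps_N/2\le u\le4\eps_{n_0},\qquad t\le v-1\le(1+\eps_{n_0})t+2\eps_{N+1}.
\end{equation}
By the first bound, the omitted terms vanish along the solution. By the second, $v$ acts as a clock:
\begin{itemize}
\item The factor $\eta((v-1)/t_n)$ vanishes for $t\notin J_n$ and equals one for $t\in[1.5t_n,2t_n]$.
\item The factor $\eta((v-1)/(10t_n))$ vanishes for $t\notin[5t_n,30t_n]$ and equals one for $t\in[15t_n,20t_n]$.
\end{itemize}
This also yields existence. We divide the time axis at the points $4t_n$ and $40t_n$, and set alternately $R_2=1$ and $A=0$. On each interval, we solve two scalar uniformly parabolic equations in succession \cite{LSU68}; after even periodic extension, their data are smooth. The result obeys \eqref{4.max}, so it is a global smooth solution of the full system.

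Let $F_m$ be the $m$th term of the sum in $R_2(u,v)$, and let $\mu_m=(\eps_mt_m)^{-1}\int_0^\infty\int_0^1F_m\le25$. Then
\begin{equation}\label{4.duh}
  \pa_xv(x,t)=-j\pi\eps_{N+1}e^{-\pi^2t}\sin\pi x+\sum_m\int_0^t\int_0^1\pa_xG(t-s,x,y)F_m(y,s)dyds.
\end{equation}
For $t\in J_n$, only the indices $m>n$ contribute, and $t-s\in[t_n/5,3t_n]$. For these values of $t-s$, the representation of $G$ by reflected Gaussians shows that
\begin{equation}\label{4.G}
  |\pa_xG|+x_n|\pa_x^2G|\le\frac C{t_n},\qquad
  -\pa_xG\ge\frac c{t_n}\quad\mbox{if }x\in I_n,\ y\le3x_{n+1}.
\end{equation}
Hence, for $t\in J_n$,
\begin{equation}\label{4.vx}
  |\pa_xv|+x_n|\pa_x^2v|\le C\eps_{n+1}\ \ (n\le N),\qquad
  |\pa_xv|\le C(\mu_{n+1}\eps_{n+1}+\eps_{n+2})\ \ (n<N).
\end{equation}
With $b_n:=a_n\eps_{n+1}t_n=n\eps_n/k_n$, it follows for every constant $s\ge0$ and $t\in J_n$ that
\begin{equation}\label{4.flux}
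  |A(s,v)\pa_xv|+x_n|\pa_x(A(s,v)\pa_xv)|\le Cb_n/t_n.
\end{equation}

The next lemma shows that diffusion has almost no effect on the $n$th block. Let
\[
  \lambda=\tfrac12\min\{\gamma,\alpha-2\gamma\}>0,\qquad\bar u_n=\min\{\max\{u^0,\eps_n\},3\eps_n\}.
\]
By a {\em cutoff} we mean a smooth function $\phi:[0,1]\to[0,1]$ such that $\phi'$ is supported in $(0,3x_n]$ and $x_n|\phi'|+x_n^2|\phi''|\le C$.

\begin{lemma}\label{lem.loc}
Let $n\le N$ and $0\le s\le t\le50t_n$. Then $u(t)\le5\eps_n$ on $[0,3x_n]$. For every cutoff $\phi$ and $\bar u\in\{\eps_n,2\eps_n,3\eps_n\}$,
\begin{equation}\label{4.loc}
  \int_0^1\phi\,(u(t)-\bar u)_\pm dx\le\int_0^1\phi\,(u(s)-\bar u)_\pm dx+C\eps_n^{1+\lambda}.
\end{equation}
The same holds for $\bar u=\bar u_n$ if $Cn\eps_n\eps_{n+1}^{-1}\sup_{[0,1]\times J_n}|\pa_xv|$ is added on the right.
\end{lemma}

\begin{proof}
Up to time $50t_n$, only the terms of $A$ with $m\ge n$ are active, and they vanish for $u\ge4\eps_n$. For $x_0\in[0,3x_n]$, the function
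\[
  \Pi(x,t)=\frac{(4\eps_n)^\alpha+(x-x_0)^2}{1-(2+4/\alpha)t}
\]
satisfies $\pa_t\Pi\ge\Pi\pa_x^2\Pi+(\pa_x\Pi)^2/\alpha$, and its outer normal derivative is nonnegative. Thus $\Pi^{1/\alpha}\ge4\eps_n$ is a supersolution of \eqref{1.u}. It dominates $u(0)$, since $u(0)\le3\eps_n$ on $[0,5x_n]$ and $u(x,0)^\alpha\le x^2/25\le(x-x_0)^2$ for $x\ge5x_n$. Comparison at $x=x_0$ proves the first claim.

Kato's inequality for the smooth functions $u$ and $\bar u$ gives
\begin{align*}
  \frac d{dt}\int_0^1\phi(u-\bar u)_\pm dx
  &\le\int_0^1\Big(|\Phi(u)-\Phi(\bar u)||\phi''|+|A(u,v)-A(\bar u,v)||\pa_xv||\phi'|\Big)dx\\
  &\phantom{xx}+\int_0^1\Big(|\Phi(\bar u)''|+|\pa_x(A(\bar u,v)\pa_xv)|\Big)dx.
\end{align*}
We have $\int_0^1|\Phi(\bar u)''|\le C\eps_n^{\alpha+1}k_n^2/(x_n\delta_n)$. By the first claim and \eqref{4.flux}, the time integral of all terms except $|\pa_uA(\bar u,v)\bar u'\pa_xv|$ is at most
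\[
  C\eps_n^{\alpha+1}k_n^2/\delta_n+C\sum_{m\ge n}b_m/x_m\le C\eps_n^{1+\lambda}.
\]
This is where $\gamma<\alpha/2$ is used. The remaining term vanishes if $\bar u$ is constant. For $\bar u=\bar u_n$, it involves only the $n$th term of $A$. Since $\bar u_n/\eps_n$ has total variation $2k_n$, its integral is at most $Ct_na_nk_n\sup_{[0,1]\times J_n}|\pa_xv|$, and $t_na_nk_n=n\eps_n/\eps_{n+1}$.
\end{proof}

The two families of solutions stay apart at every scale.

\begin{lemma}\label{lem.casc}
There exists $c_*\in(0,1]$, independent of $N$ and $n_0$, such that for $n_0\le n\le N$,
\begin{alignat}{2}
  |\pa_xv|&\le\delta_n\eps_{n+1}&&\quad\mbox{on }[0,1]\times J_n\quad\mbox{if }j=0,\label{4.0}\\
  -\pa_xv&\ge c_*x_n\eps_{n+1}&&\quad\mbox{on }I_n\times J_n\quad\mbox{if }j=1.\label{4.1}
\end{alignat}
\end{lemma}

\begin{proof}
For $n=N$, both claims follow from \eqref{4.duh}. We assume them for some $n>n_0$ and prove them for $n-1$. Choose cutoffs such that $\phi_1=1$ on $[0,2x_n]$ and $\phi_1=0$ on $[3x_n,1]$; $\phi_2=0$ on $[0,0.7x_n]$ and $\phi_2=1$ on $[x_n,1]$; and $\phi_3$ is supported in $I_n$ with $\int_0^1\phi_3\ge x_n/2$.

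{\em Step 1: The case $j=0$.} The functions $\phi_1(u-\bar u_n)_+$ and $\phi_2(\bar u_n-u)_+$ vanish at $t=0$. By Lemma \ref{lem.loc} and \eqref{4.0}, their integrals are at most $Cn\delta_n\eps_n$ for $t\le50t_n$. We have $\phi_1=1$ where $\bar u_n=\eps_n$, and $\phi_2=1$ where $\bar u_n=3\eps_n$. The remaining points form a set of measure at most $2\delta_n$. Hence the set where $q(u/\eps_n)\ne0$ has measure at most $Cn\delta_n$, and so $\mu_n\le Cn\delta_n$. By \eqref{4.vx}, for $t\in J_{n-1}$,
\[
  |\pa_xv|\le C(n\delta_n\eps_n+\eps_{n+1})\le\delta_{n-1}\eps_n.
\]

{\em Step 2: Decay of the oscillations for $j=1$.} The primitive $P(x,t)=\int_0^x(u-2\eps_n)dy$ solves
\begin{equation}\label{4.P}
  \pa_tP=\pa_x\Phi(u)+A(u,v)\pa_xv,
\end{equation}
and its boundary values are constant in time. Since $A(2\eps_n,\cdot)=0$, the right-hand side is $u^\alpha\pa_x^2P$ plus a bounded multiple of $\pa_xP$. Therefore $P\ge\min P(\cdot,0)$. The function $P(\cdot,0)$ decreases on $[0,x_n]$, increases on $[2x_n,1]$, and has oscillation at most $\eps_nx_n/k_n$ on $I_n$. Thus $P(x,0)-P(x,t)\le\eps_nx_n/k_n$ for $x\in I_n$. Testing \eqref{4.P} with $\phi_3$, we find that
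\[
  \int_0^{3t_n}\int_0^1\phi_3A(u,v)(-\pa_xv)dxdt\le\frac{\eps_nx_n^2}{k_n}+Ct_n\eps_n^{\alpha+1}.
\]
By \eqref{4.flux}, the times $t<t_n/2$ contribute at most $Cx_nb_{n+1}$ in modulus. This quantity and $t_n\eps_n^{\alpha+1}$ are $o(\eps_nx_n^2/k_n)$. On $J_n$, the integrand is nonnegative by \eqref{4.1}. Hence
\[
  a_nc_*x_n\eps_{n+1}\int_{1.5t_n}^{2t_n}\int_0^1\phi_3h(u/\eps_n)dxdt\le\frac{2\eps_nx_n^2}{k_n}.
\]
By the definition of $a_n$, there is a time $s\le2t_n$ at which $\int_0^1\phi_3h(u/\eps_n)dx\le4x_n/(c_*n)$.

Inequality \eqref{4.loc}, applied with $(\phi,\bar u)=(\phi_1,3\eps_n)$ and $(\phi_2,\eps_n)$, shows that $(u-3\eps_n)_+$ and $(\eps_n-u)_+$ have integrals at most $C\eps_n^{1+\lambda}$ over $I_n$. Since
\[
  |U-2|\le C\big(\sqrt{h(U)}+(U-3)_++(1-U)_+\big)\quad\mbox{for }U\ge0,
\]
we obtain at time $s$
\[
  \int_0^1\phi_3\Big|\frac u{\eps_n}-2\Big|dx\le C\Big(\frac{x_n}{\sqrt{c_*n}}+\eps_n^\lambda\Big).
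\]
By \eqref{4.loc} with $\bar u=2\eps_n$, this bound persists up to time $50t_n$.

{\em Step 3: The new signal for $j=1$.} We have $q(U)\ge1-C|U-2|$. If $n_0$ is large in terms of $c_*$, Step 2 gives $\int_{I_n}q(u/\eps_n)dx\ge x_n/4$ for $t\in[15t_n,20t_n]$. Moreover, \eqref{4.loc} with $(\phi,\bar u)=(1-\phi_1,3\eps_n)$ shows that the set $\{x\ge3x_n:u\le5\eps_n/2\}$ has measure at most $C\eps_n^\lambda$ for $t\le50t_n$. Consequently,
\[
  \int_0^\infty\int_{I_n}F_n\ge\eps_nx_nt_n,\qquad\int_0^\infty\int_{3x_n}^1F_n\le Ct_n\eps_n^{1+\lambda}.
\]
Since $F_n\ge0$, we infer from \eqref{4.duh} and \eqref{4.G} that, on $I_{n-1}\times J_{n-1}$,
\[
  -\pa_xv\ge c_1x_{n-1}\eps_n-C\eps_n^{1+\lambda}-C\eps_{n+1}\ge\tfrac12c_1x_{n-1}\eps_n.
\]
The constant $c_1>0$ comes from \eqref{4.G} and is independent of $c_*$. We choose $c_*=\min\{1,c_1/2\}$ first and $n_0$ afterwards.
\end{proof}

It remains to let $N\to\infty$ for fixed $j$. On every $\Omega_T$, the functions $u$ are uniformly bounded, and $v\ge1$ is bounded in $L^\infty(0,T;W^{1,\infty}(\Omega))\cap H^1(\Omega_T)$. The test function $\Phi(u)$ gives uniform bounds for $\Phi(u)$ in $L^2(0,T;H^1(\Omega))$ and for $\pa_tu$ in $L^2(0,T;H^1(\Omega)')$. By the Aubin--Lions--Dubinski\u{\i} lemma \cite{CJL14}, there is a subsequence along which $u$ and $v$ converge a.e.\ and $\pa_xv$ converges weakly*, for every $T$. For both values of $j$, the limit is a bounded weak solution with the data $(u^0,1)$. The first limit satisfies \eqref{4.0} for all $n\ge n_0$, and the second satisfies \eqref{4.1}. Since $\delta_n<c_*x_n$ for large $n$ and $t_n\to0$, the two solutions differ on every interval $(0,T)$.\qed

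\end{document}
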